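\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pz}{\mathcal{P}_0^*}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Second order convergence for the Fokker--Planck operator]
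{Second order convergence of finite volume discretizations of the
Fokker--Planck operator on arbitrary Voronoi and Delaunay meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite volume schemes for the stationary Fokker--Planck equation
whose edge weights are Stolarsky means, among them the Scharfetter--Gummel
scheme and the square-root approximation. On a convex polytope of any
dimension we show that the nodal error is $O(h^2)$ in $L^2$ and
$O(h^2|\log h|)$ in the maximum norm, for all Voronoi meshes and all admissible
Delaunay meshes. No shape regularity is assumed, and the logarithm cannot be
removed. On a general admissible mesh the order is determined by one scalar
function attached to the mesh, which yields a necessary and sufficient
condition for second order convergence. The results include the
superconvergence of the two-point flux approximation of Poisson's equation on
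every acute triangulation.
\end{abstract}
\maketitle

\section{Introduction}

The Fokker--Planck equation (FPE) governs the density of particles that
diffuse in a force field. Finite volume schemes with two-point fluxes are a
standard way to discretize it, because they conserve mass, preserve positivity
and can reproduce the Boltzmann distribution exactly. The Scharfetter--Gummel
(SG) scheme \cite{SG} and the square-root approximation (SQRA) \cite{LFW} are
of this type.

Heida, Kantner and Stephan \cite{HKS} placed both in a family of schemes
indexed by the Stolarsky means. Their main result \cite[Theorem 5.4]{HKS}
bounds the error in the discrete energy norm, and hence in $L^2$, by
$C(\varphi(h)+h)$, where $\varphi$ is an assumed consistency rate of the mesh.
They obtain the order two on cubic meshes only.

On unstructured meshes the order two has been an open question even for
Poisson's equation, where all these schemes reduce to the two-point flux
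approximation (TPFA). The order one is classical \cite{EGH,GHV}; see
\cite{EGH2} for solutions of minimal regularity. The order two in $L^2$ is
known on rectangular meshes \cite{FS}, on centroidal Voronoi meshes of the
sphere \cite{DJ}, and in the plane for a function reconstructed from two
schemes on dual meshes \cite{Om}. The closest result is due to Droniou and
Nataraj \cite{DN}. They proved the conjectured superconvergence at the
circumcenters for acute planar triangulations generated from one fixed
triangulation by subdivision, reflection or translation. For general Voronoi
meshes the question is recorded as open in \cite{PP,ST}.

Less is known in the maximum norm when the cells may degenerate. Bou-Rabee and
Gwynne \cite{BG} proved the uniform convergence of discrete harmonic functions
and deduced that the associated random walk converges to Brownian motion. For
$d\ge3$ they need additional hypotheses on the small cells, and they ask
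whether these can be dropped.

\subsection{The FPE and the Stolarsky schemes}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open convex polytope, and let
$\kappa,V\in W^{2,\infty}(\R^d)$ with $\inf\kappa>0$. We consider
\begin{equation}\label{eq:FPE}
-\nabla\cdot(\kappa\nabla u+\kappa u\nabla V)=f\quad\text{in }\Omega,
\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Take a mesh $\cT$ with cells $\Omega_i$, nodes $x_i$, interfaces of area
$m_{ij}$ and distances $h_{ij}=|x_i-x_j|$. With $\pi=\mathrm e^{-V}$ and
$\pi_i=\pi(x_i)$, the schemes read
\begin{equation}\label{eq:scheme}
-\sum_{j:\,j\sim i}\frac{m_{ij}}{h_{ij}}\,\kappa_{ij}\,S(\pi_i,\pi_j)
\Big(\frac{u^\cT_j}{\pi_j}-\frac{u^\cT_i}{\pi_i}\Big)=\int_{\Omega_i}f ,
\end{equation}
with $u^\cT_j=0$ at the boundary nodes. Here $S$ is a symmetric $C^2$ mean,
for instance a Stolarsky mean
\[
S_{\alpha,\beta}(x,y)=\Big(\frac{\beta(x^\alpha-y^\alpha)}
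{\alpha(x^\beta-y^\beta)}\Big)^{1/(\alpha-\beta)},\qquad\alpha,\beta\in\R,
\]
extended by continuity. The SG scheme is $S_{0,-1}$ and the SQRA is $S_{-1,1}$.

For $\kappa_{ij}$ we take the value of $\kappa$ at
$x_{ij}:=\frac12(x_i+x_j)$, or a symmetric $C^2$ mean of $\kappa(x_i)$ and
$\kappa(x_j)$. For constant $\kappa$ these are exactly the schemes of
\cite{HKS}. For variable $\kappa$ that paper builds $\kappa_{ij}$ from cell
averages. Example~\ref{ex:avg} shows that this choice can reduce the order to
one, so the change is needed.

\subsection{The power function of a mesh}

The offset $p(x)=x-x_i$, $x\in\Omega_i$, is of size $h$ and is responsible for
the first order part of the error. The proof in \cite{DN} groups the cells into
patches on which the offsets compensate, and this requires a structured mesh.
We use instead that, by the orthogonality of the mesh, $p$ is always the
gradient of a Lipschitz function $\psi$. We call it the \emph{power function}
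and set
\[
\delta_\cT:=\max_{\overline\Omega}\psi-\min_{\overline\Omega}\psi .
\]
One always has $\delta_\cT\le h\diam\Omega$, and on Voronoi and Delaunay meshes
$\delta_\cT\le h^2/2$.

\subsection{Major contributions of this work}

Let $\cR u$ denote the nodal values of $u$. The constants below do not depend
on the shapes or relative sizes of the cells, nor on the number of neighbors.
\begin{itemize}
\item On every admissible mesh
\[
\norm{u^\cT-\cR u}_{L^2}\le C(h^2+\delta_\cT)\norm f_{H^1}
\]
if $d\le3$. The same holds for $d\ge4$ with local averages in place of nodal
values, or with an additional term $Ch^2\norm u_{W^{2,q}}$, $q>d/2$
(Theorem~\ref{thm:L2}).
\item On every admissible mesh and in every dimension
\[
\max_i|u_i^\cT-u(x_i)|\le C(h^2+\delta_\cT)\,|\log h|\,
\big(\norm u_{W^{2,\infty}}+\norm f_{W^{1,\infty}}\big),
\]
and the left side is also at most $Ch\norm u_{W^{2,\infty}}$
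(Theorem~\ref{thm:max}). Discrete harmonic functions converge uniformly without
the additional hypotheses of \cite{BG} (Corollary~\ref{cor:BG}).
\item The order in $L^2$ is two for all $u\in C_c^\infty(\Omega)$ if and only
if $\psi=O(h^2)$ in $L^2_{\rm loc}$ up to constants, and likewise for every
lower order (Theorem~\ref{thm:iff}).
\item The logarithm is necessary, already for Poisson's equation on planar
Voronoi meshes (Example~\ref{ex:log}).
\end{itemize}

\subsection{Outlook}

Our constants depend on $V$, so the results do not distinguish between the
means when the drift dominates. Estimates that are uniform in this regime,
no-flux boundary conditions and non-convex domains are not treated here.

\subsection{Outline of this work}

Section~\ref{sec:prelim} introduces the meshes and two approximation lemmas.
Section~\ref{sec:cons} identifies the leading part of the consistency error.
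The convergence theorems are proved in Section~\ref{sec:conv}, and
Section~\ref{sec:ex} contains the examples. Three lemmas whose proofs use
standard techniques are proved in the appendix.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $h\le h_0$. Unless stated otherwise, the positive constants
$h_0\le\frac12$, $c$ and $C$ depend only on $\Omega$, $\kappa$, $V$ and the
means. We write $B(x,r)$ for an open ball and $|A|$ for the volume of $A$.

\subsection{The mesh}

\begin{defn}\label{def:mesh}
A mesh $\cT$ consists of finitely many disjoint open convex polytopes
$\Omega_i\subset\Omega$ whose closures cover $\overline\Omega$, and of nodes
$x_i\in\overline\Omega$. Its interfaces are the following sets, whenever their
$(d-1)$-dimensional measure $m_{ij}$ is positive:
\begin{enumerate}
\item[(i)] the sets $\sigma_{ij}=\partial\Omega_i\cap\partial\Omega_j$, $i\ne j$;
\item[(ii)] the intersections $\sigma_{ij}$ of $\partial\Omega_i$ with a facet
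of $\Omega$. Here $j$ is a new index, and the \emph{boundary node} $x_j$ is the
orthogonal projection of $x_i$ onto the hyperplane of the facet.
\end{enumerate}
In both cases we write $i\sim j$, and $\nu_{ij}$ is the unit normal to
$\sigma_{ij}$ pointing out of $\Omega_i$. The mesh is \emph{admissible} if
\[
x_j-x_i=h_{ij}\nu_{ij}\quad\text{with }h_{ij}>0\qquad\text{whenever }i\sim j .
\]
We set $m_i=|\Omega_i|$ and $h=\max_i\diam(\Omega_i\cup\{x_i\})$.
\end{defn}

This includes the admissible meshes of \cite{HKS}. A \emph{Voronoi mesh} is the
Voronoi diagram in $\Omega$ of an arbitrary finite subset of $\Omega$; it is
always admissible. A \emph{Delaunay mesh} is an admissible face-to-face
simplicial mesh whose nodes are the circumcenters, for example an acute planar
triangulation.

The sum $\sum_{i\sim j}$ runs once over all interfaces, and
$\sum_{j:\,j\sim i}$ runs over those of $\Omega_i$. If $x\in\sigma_{ij}$, then
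$\sigma_{ij}$, $x_i$ and $x_j$ lie within distance $h$ of $x$.

\begin{lem}[The power function]\label{lem:psi}
Let $\cT$ be admissible and $p(x)=x-x_i$ on $\Omega_i$. Then $p=\nabla\psi$ for
an $h$-Lipschitz function $\psi$ on $\overline\Omega$. On Voronoi and Delaunay
meshes its oscillation satisfies $\delta_\cT\le h^2/2$.
\end{lem}

\begin{proof}
The distributional derivative of $p$ in $\Omega$ is the identity matrix minus
the surface measures with densities $h_{ij}\nu_{ij}\otimes\nu_{ij}$ on the
interior interfaces. It is symmetric and $\Omega$ is convex, so $p$ is a
gradient. Moreover $|p|\le h$.

On a Voronoi mesh the pieces $\frac12|x-x_i|^2$ agree on the interfaces and
define $\psi$. On a Delaunay mesh with circumradii $R_i\le h$ take the pieces
$\frac12(|x-x_i|^2-R_i^2)$. The difference of two adjacent pieces is affine and
vanishes at the vertices of the common face, hence on that face.
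\end{proof}

The first assertion is a form of the classical correspondence between
orthogonal duals and power diagrams \cite{Au}.

For Lipschitz $\phi$, the divergence theorem on each cell gives
$\sum_{i\sim j}h_{ij}\int_{\sigma_{ij}}\phi=\int_\Omega(d\,\phi+p\cdot\nabla\phi)$.
Choosing a cut-off function we find
\begin{equation}\label{eq:mass}
\sum_{\sigma_{ij}\cap B(x,r)\ne\emptyset}m_{ij}h_{ij}\le Cr^d
\qquad\text{for all }x\in\R^d,\ r\ge h .
\end{equation}
This bound takes the place of shape regularity.

\subsection{Existence and a priori estimates}

Put $a=\kappa\pi$, $L=-\diver(a\nabla\,\cdot\,)$ and
$\cH=H^2(\Omega)\cap H_0^1(\Omega)$. For $U=u/\pi$, equation \eqref{eq:FPE}
becomes $LU=f$. As $\Omega$ is convex and $a$ is Lipschitz,
$L:\cH\to L^2(\Omega)$ is an isomorphism \cite[Theorem 3.2.1.2]{Gr}. Thus
\begin{equation}\label{eq:H2}
\norm z_{H^2}\le C\norm{Lz}_{L^2}\qquad\text{for all }z\in\cH .
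\end{equation}

A symmetric $C^2$ mean satisfies $S(x,y)=\frac12(x+y)+O(|x-y|^2)$ on compact
subsets of $(0,\infty)^2$. Hence the symmetric weights
$a_{ij}=\kappa_{ij}S(\pi_i,\pi_j)$ satisfy
\begin{equation}\label{eq:weights}
a_{ij}\ge c,\qquad|a_{ij}-a(x_{ij})|\le Ch_{ij}^2 .
\end{equation}
Nothing else about the weights will be used.

Let $\Pz$ be the space of families $v=(v_k)$ that vanish at the boundary nodes.
We identify $v$ with the function equal to $v_i$ on $\Omega_i$ and to $0$
outside $\Omega$. For continuous $w$ let $\cR w\in\Pz$ have the value $w(x_i)$
on $\Omega_i$. Define
\[
a_\cT(w,v)=\sum_{i\sim j}a_{ij}\frac{m_{ij}}{h_{ij}}(w_j-w_i)(v_j-v_i),\qquad
\norm v_{H_\cT}^2=\sum_{i\sim j}\frac{m_{ij}}{h_{ij}}(v_j-v_i)^2 .
\]
For $U_i^\cT=u_i^\cT/\pi_i$, the scheme says that
$a_\cT(U^\cT,v)=\int_\Omega fv$ for all $v\in\Pz$. It has a unique solution
because $a_\cT(v,v)\ge c\norm v_{H_\cT}^2$.

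\subsection{Local norms, smoothing and a Poincar\'e inequality}

Let $\Omega^h=\{x:\dist(x,\Omega)<h\}$. For $x\in\Omega^h$, $z\in\cH$,
$v\in\Pz$ and $w\in C^2(\R^d)$ we set
\begin{gather*}
\sN_z(x)^2=h^{-d}\int_{\Omega\cap B(x,8h)}\big(|\nabla z|^2+|D^2z|^2\big),\qquad
[w](x)=\sup_{B(x,2h)}\big(|\nabla w|+|D^2w|\big),\\
\sG_v(x)^2=h^{-d}\sum_{\sigma_{ij}\cap B(x,8h)\ne\emptyset}
\frac{m_{ij}}{h_{ij}}(v_j-v_i)^2 .
\end{gather*}
These functions are extended by zero and integrated over $\Omega^h$. By
Fubini's theorem,
\begin{equation}\label{eq:NG}
\norm{\sN_z}_{L^2}\le C\norm z_{H^2},\qquad
\norm{\sG_v}_{L^2}\le C\norm v_{H_\cT}.
\end{equation}
We also use the following consequence of Fubini's theorem without further
mention. Suppose that in a sum of non-negative terms over the interfaces, those
meeting $B(x,h)$ contribute at most $h^d\Phi(x)$ for each $x\in\Omega^h$. Then
the whole sum is at most $C\int\Phi$. The same holds for integrals over
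$\Omega$.

We call $w\in C^2(\R^d)$ \emph{compatible} if, for every boundary interface
$\sigma$ and every $x\in\sigma$, it vanishes on the intersection of $B(x,2h)$
with the hyperplane of $\sigma$. Such a function vanishes on $\partial\Omega$
and at all boundary nodes. The next two lemmas are proved in the appendix.

\begin{lem}[Smoothing]\label{lem:smooth}
For every $z\in\cH$ there is a compatible $\tilde z\in C^\infty(\R^d)$ such
that for all $x\in\Omega^h$
\[
[\tilde z](x)\le C\sN_z(x),\qquad
\sum_{n=0}^2h^n\norm{D^n(z-\tilde z)}_{L^2(\Omega\cap B(x,2h))}
\le Ch^{2+d/2}\,\sN_z(x).
\]
If $z\in W^{2,q}(\Omega)$ with $2\le q\le\infty$ and $q>d/2$, then also
\begin{equation}\label{eq:point}
\sup_{\Omega\cap B(x,2h)}|z-\tilde z|\le
C_q\,h^{2-d/q}\norm{D^2z}_{L^q(\Omega\cap B(x,8h))}.
\end{equation}
\end{lem}

\begin{lem}[Local Poincar\'e inequality]\label{lem:poinc}
For every $v\in\Pz$ there is $\hat v\in C_c^\infty(\Omega)$ such that for all
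$x\in\Omega^h$
\[
\norm{v-\hat v}_{L^2(B(x,h))}+h\norm{\nabla\hat v}_{L^2(B(x,h))}
\le Ch^{1+d/2}\,\sG_v(x).
\]
\end{lem}

\section{Consistency of the schemes}\label{sec:cons}

From now on $\cT$ is admissible. As in \cite{DD,HKS} we work with the
variational consistency error
\[
\fE(z;v)=\int_\Omega(Lz)\,v-a_\cT(\cR\tilde z,v),\qquad z\in\cH,\ v\in\Pz .
\]
For compatible $w$ we introduce the flux errors
\[
r_{ij}(w)=\int_{\sigma_{ij}}a\nabla w\cdot\nu_{ij}
-a_{ij}\frac{m_{ij}}{h_{ij}}\big(w(x_j)-w(x_i)\big).
\]
The divergence theorem on each cell gives
\begin{equation}\label{eq:r}
\int_\Omega(Lw)\,v-a_\cT(\cR w,v)=\sum_{i\sim j}r_{ij}(w)(v_j-v_i),
\end{equation}
and therefore
\begin{equation}\label{eq:split}
\fE(z;v)=\int_\Omega L(z-\tilde z)\,v+\sum_{i\sim j}r_{ij}(\tilde z)(v_j-v_i).
\end{equation}

\subsection{Arbitrary test functions}

\begin{prop}\label{prop:first}
For $z\in\cH$ and $v\in\Pz$ we have $|\fE(z;v)|\le Ch\int\sN_z\sG_v$.
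\end{prop}

\begin{proof}
The difference quotient in $r_{ij}(w)$ is the mean of $\nabla w\cdot\nu_{ij}$
over $[x_i,x_j]$. Hence
\begin{equation}\label{eq:rbound}
|r_{ij}(w)|\le Ch\,m_{ij}[w](x)\qquad\text{if $\sigma_{ij}$ meets }B(x,h).
\end{equation}
By \eqref{eq:mass} and the Cauchy--Schwarz inequality, the sum of
$m_{ij}|v_j-v_i|$ over these interfaces is at most $Ch^d\sG_v(x)$. This bounds
the sum in \eqref{eq:split}. The integral there equals
\[
\int_\Omega L(z-\tilde z)\,(v-\hat v)
+\int_\Omega a\nabla(z-\tilde z)\cdot\nabla\hat v ,
\]
and Lemmas~\ref{lem:smooth} and~\ref{lem:poinc} bound both terms.
\end{proof}

\subsection{Smooth test functions}

In general the order in \eqref{eq:rbound} cannot be improved. Against a smooth
test function, however, the flux errors add up to a volume integral that
involves the mesh only through $p$.

\begin{lem}\label{lem:key}
If $w$ and $z$ are compatible, then
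\[
\Big|\sum_{i\sim j}r_{ij}(w)\big(z(x_j)-z(x_i)\big)
-\int_\Omega\nabla z\cdot(p\cdot\nabla)(a\nabla w)\Big|\le Ch^2\int[w][z].
\]
\end{lem}

\begin{proof}
Fix an interface that meets $B(y,h)$. Write $\nu=\nu_{ij}$ and
$D_{ij}w=(w(x_j)-w(x_i))/h_{ij}$. On $\sigma_{ij}$ we have
$D_{ij}w=\partial_\nu w+O(h[w](y))$, and likewise for $z$. By
\eqref{eq:weights} we also have $a-a_{ij}=\nabla a\cdot(x-x_{ij})+O(h^2)$.
Since
\[
r_{ij}(w)=\int_{\sigma_{ij}}\big(a(\partial_\nu w-D_{ij}w)+(a-a_{ij})D_{ij}w\big),
\]
the term of the sum that belongs to $\sigma_{ij}$ equals
\begin{equation}\label{eq:face}
\int_{\sigma_{ij}}h_{ij}\Big(a(\partial_\nu w-D_{ij}w)
+\nabla a\cdot(x-x_{ij})\,\partial_\nu w\Big)\partial_\nu z
\end{equation}
up to $Ch^2m_{ij}h_{ij}[w](y)[z](y)$. By \eqref{eq:mass} these errors add up to
at most $Ch^2\int[w][z]$.

We now write the integrand of \eqref{eq:face} as a jump. For every node $x_k$
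put $p_k=x-x_k$ and define the Lipschitz vector field
\begin{align*}
Z_k={}&a\,\big(w(x_k)-w+p_k\cdot\nabla w\big)\nabla z\\
&+\tfrac12\Big((p_k\cdot\nabla a)(p_k\cdot\nabla w)\nabla z
+(p_k\cdot\nabla a)(p_k\cdot\nabla z)\nabla w
-(p_k\cdot\nabla w)(p_k\cdot\nabla z)\nabla a\Big).
\end{align*}
With $\bar p=x-x_{ij}$ we have $p_i=\bar p+\frac12h_{ij}\nu$ and
$p_j=\bar p-\frac12h_{ij}\nu$. So the first line contributes
$h_{ij}a(\partial_\nu w-D_{ij}w)\partial_\nu z$ to $(Z_i-Z_j)\cdot\nu$. For the
second line we use, for vectors $\xi$ and $\eta$,
\[
(p_i\cdot\xi)(p_i\cdot\eta)-(p_j\cdot\xi)(p_j\cdot\eta)
=h_{ij}\big((\nu\cdot\xi)(\bar p\cdot\eta)+(\bar p\cdot\xi)(\nu\cdot\eta)\big).
\]
The terms with $\bar p\cdot\nabla w$ and $\bar p\cdot\nabla z$ cancel, and
$h_{ij}(\bar p\cdot\nabla a)\,\partial_\nu w\,\partial_\nu z$ remains. Thus
\eqref{eq:face} equals $\int_{\sigma_{ij}}(Z_i-Z_j)\cdot\nu_{ij}$.

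If $x_j$ is a boundary node, then $Z_j=0$ on $\sigma_{ij}$. Indeed, there
$w=w(x_j)=0$, the gradients of $w$ and $z$ are normal, and $p_j$ is tangential.
Hence the sum of \eqref{eq:face} over all interfaces is
$\sum_i\int_{\Omega_i}\diver Z_i$.

On $\Omega_i$ the scalar $w(x_i)-w+p\cdot\nabla w$ is $O(h^2[w])$ and has the
gradient $D^2w\,p$. In the second line of $Z_i$, the derivatives that do not
fall on $p$ give $O(h^2[w][z])$. Those that fall on $p$ give six terms, of
which four cancel. We obtain
\[
\diver Z_i=a\,\nabla z\cdot D^2w\,p+(p\cdot\nabla a)\,\nabla w\cdot\nabla z
+O(h^2[w][z]).
\]
The two main terms add up to $\nabla z\cdot(p\cdot\nabla)(a\nabla w)$.
\end{proof}

We next integrate by parts, using $p=\nabla\psi$. The terms are arranged so
that no third derivatives of $U$ appear.

\begin{prop}\label{prop:second}
Let $U,z\in\cH$ and $f=LU$. If $f\in H^1(\Omega)$, then
\begin{equation}\label{eq:second}
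|\fE(U;\cR\tilde z)|\le C(h^2+\delta_\cT)\int\sN_U\sN_z
+C\delta_\cT\int_\Omega(|f|+|\nabla f|)\,\sN_z .
\end{equation}
If $U\in W^{2,\infty}(\Omega)$, then
\begin{equation}\label{eq:second2}
|\fE(U;\cR\tilde z)|\le C\norm U_{W^{2,\infty}}
\Big(h\norm{\nabla z}_{L^1}+h^2\int\sN_z\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $\approx$ for equality up to $Ch^2\int\sN_U\sN_z$. On $\Omega$ we have
$\cR\tilde z=\tilde z-p\cdot\nabla\tilde z+O(h^2[\tilde z])$. Since
$U-\tilde U$ and $\tilde z$ belong to $\cH$, Lemma~\ref{lem:smooth} gives
$\int_\Omega L(U-\tilde U)\tilde z=\int_\Omega(U-\tilde U)L\tilde z\approx0$.
Hence
\[
\int_\Omega L(U-\tilde U)\,\cR\tilde z\approx
\int_\Omega(L\tilde U-f)\,p\cdot\nabla\tilde z .
\]
By \eqref{eq:split} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:Y}
\fE(U;\cR\tilde z)\approx\int_\Omega p\cdot(Y-f\nabla\tilde z),
\end{equation}
where
\[
Y=a\big(D^2\tilde U-\Delta\tilde U\,\mathrm{Id}\big)\nabla\tilde z
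+(\nabla\tilde U\cdot\nabla\tilde z)\nabla a
-(\nabla a\cdot\nabla\tilde U)\nabla\tilde z .
\]
This implies \eqref{eq:second2}, because
$|Y-f\nabla\tilde z|\le C\norm U_{W^{2,\infty}}|\nabla\tilde z|$ and
$\norm{\nabla(z-\tilde z)}_{L^1}\le Ch\int\sN_z$.

For \eqref{eq:second} normalize $\psi$ so that $|\psi|\le\delta_\cT$. The
matrix $D^2\tilde U-\Delta\tilde U\,\mathrm{Id}$ is divergence free, so
$|\diver Y|\le C\sN_U\sN_z$. On a facet of $\Omega$ with normal $\nu$, both
$\nabla\tilde U$ and $\nabla\tilde z$ are normal and
$\Delta\tilde U=\partial_\nu^2\tilde U$. Hence $Y\cdot\nu=0$ there, and
\[
\Big|\int_\Omega p\cdot Y\Big|=\Big|\int_\Omega\psi\diver Y\Big|
\le C\delta_\cT\int\sN_U\sN_z .
\]
Finally, integration by parts and the trace inequality in $W^{1,1}(\Omega)$ give
\[
\Big|\int_\Omega p\cdot f\nabla\tilde z\Big|
\le C\delta_\cT\norm{f\nabla\tilde z}_{W^{1,1}}
\le C\delta_\cT\int_\Omega(|f|+|\nabla f|)\,\sN_z .\qedhere
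\]
\end{proof}

\section{Convergence of the discrete FPE}\label{sec:conv}

Let $u=\pi U$ solve \eqref{eq:FPE} with $f\in L^2(\Omega)$, let $u^\cT$ solve
\eqref{eq:scheme}, and put $e=U^\cT-\cR\tilde U$. By the definition of $\fE$
and the symmetry of $a_\cT$,
\begin{align}
a_\cT(e,v)&=\fE(U;v)&&\text{for all }v\in\Pz,\label{eq:erreq}\\
\int_\Omega e\,Lz&=\fE(z;e)+\fE(U;\cR\tilde z)&&\text{for all }z\in\cH.\label{eq:dual}
\end{align}
The second identity is the Aubin--Nitsche argument in discrete form; compare
\cite{DD,DN}.

\subsection{Error analysis in $L^2$}

\begin{thm}[Order of convergence in $L^2$]\label{thm:L2}
On every admissible mesh with $h\le h_0$ we have
$\norm{U^\cT-\cR\tilde U}_{H_\cT}\le Ch\norm f_{L^2}$. If $f\in H^1(\Omega)$,
then
\[
\norm{U^\cT-\cR\tilde U}_{L^2}\le C(h^2+\delta_\cT)\norm f_{H^1},
\]
and for $d\le3$
\begin{equation}\label{eq:L2}
\Big(\sum_im_i\,|u_i^\cT-u(x_i)|^2\Big)^{1/2}\le C(h^2+\delta_\cT)\norm f_{H^1}.
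\end{equation}
For $d\ge4$ and $u\in W^{2,q}(\Omega)$ with $q>d/2$, estimate \eqref{eq:L2}
holds with the additional term $C_qh^2\norm u_{W^{2,q}}$. In particular, the
order is two on all Voronoi and Delaunay meshes.
\end{thm}

\begin{proof}
The first bound follows from \eqref{eq:erreq} with $v=e$,
Proposition~\ref{prop:first}, \eqref{eq:NG} and \eqref{eq:H2}. Now take
$z\in\cH$ with $Lz=e$ in \eqref{eq:dual}. Propositions~\ref{prop:first}
and~\ref{prop:second} give
\[
\norm e_{L^2}^2\le
C\Big(h\norm e_{H_\cT}+(h^2+\delta_\cT)\norm f_{H^1}\Big)\norm z_{H^2},
\]
and $\norm z_{H^2}\le C\norm e_{L^2}$. This proves the second bound. Finally,
\eqref{eq:point} and H\"older's inequality give
\[
\norm{\cR U-\cR\tilde U}_{L^2}^2\le C_qh^4\int_\Omega
\Big(h^{-d}\int_{\Omega\cap B(x,8h)}|D^2U|^q\Big)^{2/q}dx
\le C_qh^4\norm{D^2U}_{L^q}^2 ,
\]
where we may assume $q<\infty$, and we take $q=2$ if $d\le3$. It remains to
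multiply the nodal errors by $\pi_i$.
\end{proof}

\subsection{A growth lemma}

Integral norms do not see very small cells. To control the error there, we show
that an approximate subsolution is comparable to its maximum on a set of
definite volume. Put
\[
(\Delta_\cT v)_i=\sum_{j:\,j\sim i}\frac{m_{ij}}{h_{ij}}(v_j-v_i),\qquad
\mu_i=\sum_{j:\,j\sim i}m_{ij}h_{ij}.
\]
Since $\sum_{j:\,j\sim i}m_{ij}\nu_{ij}=0$, the function $v_k=|x_k|^2$
satisfies $(\Delta_\cT v)_i=\mu_i$.

The proof is an Alexandrov--Bakelman--Pucci argument with sliding paraboloids,
as in \cite{Sa}. For discrete estimates of this type and their link to convex
geometry see \cite{GP,KT,NZ}. Two ingredients make the constants independent of
the cell shapes. The first is a discrete paraboloid built from $\psi$. The
second is Minkowski's first inequality \cite[Section 7.2]{Sc}, which for the
polytope $\Omega_i$ and a non-empty compact convex set $E$ reads
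\begin{equation}\label{eq:mink}
\sum_{j:\,j\sim i}m_{ij}\max_{y\in E}\,y\cdot\nu_{ij}\ \ge\ d\,m_i^{1-1/d}|E|^{1/d}.
\end{equation}

\begin{lem}\label{lem:growth}
Let $r\ge h$ and $0\le\theta\le1/(56r^2)$. Let $W\in\Pz$ satisfy
$\max W=W_{i_0}=1$ and
\[
(\Delta_\cT W)_i\ge-\theta(m_i+\mu_i)\qquad\text{whenever }W_i\ge\tfrac12 .
\]
Then the cells $\Omega_i\subset B(x_{i_0},11r)$ with $W_i\ge\frac12$ have total
volume at least $\frac12|B(0,r)|$.
\end{lem}

\begin{proof}
We may assume $x_{i_0}=0$ and $\psi(0)=0$. For every node define
\[
Q_k=\tfrac12|x_k|^2-\tfrac12|x-x_k|^2+\psi(x),
\]
where $x$ is a point of $\overline{\Omega_k}$, or of the associated interface
if $x_k$ is a boundary node. The value does not depend on $x$. Let $s_{ij}$ be
the constant value of $x\cdot\nu_{ij}$ on $\sigma_{ij}$. Then
\begin{equation}\label{eq:Q}
Q_j-Q_i=h_{ij}s_{ij},\qquad\sum_{j:\,j\sim i}m_{ij}s_{ij}=d\,m_i,\qquad
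\big|Q_k-\tfrac12|x_k|^2\big|\le r|x_k|+\tfrac32r^2 .
\end{equation}
The last bound holds because $|x-x_k|\le h$ and $|\psi(x)|\le h|x|$.

Let $\lambda=1/(14r^2)$, so that $\theta\le\lambda/4$, and let
$W_k'=W_k+\theta|x_k|^2$. For $|y|\le r$ we maximize
\[
F_k(y)=W_k'-\lambda(Q_k-y\cdot x_k)
\]
over all nodes. With $t=|x_k|/r$, \eqref{eq:Q} gives
$F_k(y)\le W_k+\frac1{14}(\frac32+2t-\frac14t^2)$ and
$F_{i_0}(y)\ge1-\frac3{28}$. So every maximizer $k$ satisfies
\[
0\le1-W_k\le\tfrac1{14}\big(7-\tfrac14(t-4)^2\big).
\]
Hence $W_k\ge\frac12$ and $t<10$. In particular $x_k$ is not a boundary node,
and $\Omega_k\subset B(0,11r)$.

Let $E_i$ be the set of $y$ with $|y|\le r$ for which $i$ is a maximizer. These
sets are compact and convex, and they cover $B(0,r)$. For $y\in E_i$ and
$j\sim i$, the inequality $F_j(y)\le F_i(y)$ reads
\[
y\cdot\nu_{ij}\le s_{ij}-\frac{W_j'-W_i'}{\lambda h_{ij}} .
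\]
If $E_i\ne\emptyset$, then $(\Delta_\cT W')_i\ge-\theta m_i$, and
\eqref{eq:mink} and \eqref{eq:Q} yield
\[
d\,m_i^{1-1/d}|E_i|^{1/d}\le d\,m_i-\lambda^{-1}(\Delta_\cT W')_i
\le(d+\tfrac14)\,m_i .
\]
Thus $|E_i|\le(1+\frac1{4d})^dm_i\le2m_i$. We sum over all $i$ with
$E_i\ne\emptyset$.
\end{proof}

Before returning to the FPE we record a consequence for harmonic functions. For
relatively compact subdomains it is \cite[Theorem B(a)]{BG} without the
hypotheses (I)--(III) of that paper.

\begin{cor}\label{cor:BG}
Let an open set $D\subset\R^d$ be covered by a locally finite tiling with
convex polytopes of diameter at most $h$. Let each tile contain a node in its
interior, with $x_j-x_i=h_{ij}\nu_{ij}$ across all interfaces. Let $O\Subset D$
be open and $w$ harmonic near $\overline O$. Let $w^\cT$ satisfy
$\Delta_\cT w^\cT=0$ at the nodes in $O$ and agree with $w$ at their neighbors
outside $O$. Then for small $h$
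\[
\max_{x_i\in O}|w^\cT_i-w(x_i)|\le C(w,O,D)\,h^{4/(d+4)} .
\]
\end{cor}

\begin{proof}
Let $v$ be the error, extended by zero, and suppose $M=\max|v_i|>0$. The
maximum principle gives $M\le C$, and the classical estimate gives
$\norm v_{L^2}\le Ch$ with no further assumption on the tiling
\cite[Theorem 9.3]{EGH}, \cite[Section 2]{BG}. At the nodes in $O$, Taylor's
formula gives $|(\Delta_\cT v)_i|\le C\mu_i$. So $W=v^2/M^2$ satisfies
$(\Delta_\cT W)_i\ge-CM^{-1}\mu_i$ there.

Put $r=c\sqrt M$ with $c$ so small that $CM^{-1}\le1/(56r^2)$ and
$14r<\dist(O,\partial D)$. If $r<h$, we are done. Otherwise the proof of
Lemma~\ref{lem:growth} applies in $B(x_{i_0},14r)$. Indeed, $\psi$ exists on
this ball, and we may maximize over the nodes in $B(x_{i_0},12r)$, which
include the neighbors of every maximizer. Hence
$M^2r^d\le C\norm v_{L^2}^2\le Ch^2$.
\end{proof}

\subsection{Error analysis in the maximum norm}

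We use a regularized Green function and a dyadic decomposition, as is usual for
finite elements \cite{SW}. The following lemma is proved in the appendix.

\begin{lem}\label{lem:green}
Let $x_0\in\overline\Omega$ and $0<\rho\le\diam\Omega$. Let $z\in\cH$ be such
that $g=Lz$ vanishes outside $B(x_0,\rho)$ and $\norm g_{L^2}\le\rho^{-d/2}$.
Then $\norm{\nabla z}_{L^1}\le C$, $\norm z_{H^2}\le C\rho^{-d/2}$ and
\[
\big\lVert\,|\nabla z|+|D^2z|\,\big\rVert_{L^2(\Omega\setminus B(x_0,r))}
\le Cr^{-d/2}\qquad\text{for all }r\ge\rho .
\]
\end{lem}

\begin{thm}[Order of convergence in the maximum norm]\label{thm:max}
Let $u\in W^{2,\infty}(\Omega)$. On every admissible mesh with $h\le h_0$,
\[
\max_i|u_i^\cT-u(x_i)|\le Ch\norm u_{W^{2,\infty}} .
\]
If in addition $f\in W^{1,\infty}(\Omega)$, then
\[
\max_i|u_i^\cT-u(x_i)|\le C(h^2+\delta_\cT)\,|\log h|\,
\big(\norm u_{W^{2,\infty}}+\norm f_{W^{1,\infty}}\big).
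\]
\end{thm}

\begin{proof}
Let $K=\norm U_{W^{2,\infty}}$, so that $\sN_U$, $[\tilde U]$ and $|f|$ are at
most $CK$. By \eqref{eq:point} with $q=\infty$ it suffices to bound
$M=\max|e_i|$. Assume $M=|e_{i_0}|>0$ and write $B_r=B(x_{i_0},r)$.

\emph{Step 1: A local energy estimate.} We claim that
\begin{equation}\label{eq:cacc}
\sum_{\sigma_{ij}\cap B_r\ne\emptyset}\frac{m_{ij}}{h_{ij}}(e_j-e_i)^2
\le Cr^d\Big(\frac Mr+hK\Big)^2\qquad\text{for }r\ge h .
\end{equation}
Let $0\le\zeta\le1$ be $r^{-1}$-Lipschitz, equal to $1$ on $B_{2r}$ and to $0$
outside $B_{3r}$. Put $\zeta_k=\zeta(x_k)$. By \eqref{eq:mass},
$\sum_{i\sim j}\frac{m_{ij}}{h_{ij}}(\zeta_j-\zeta_i)^2\le Cr^{d-2}$. We have
\[
(\zeta_je_j-\zeta_ie_i)^2=(e_j-e_i)(\zeta_j^2e_j-\zeta_i^2e_i)
+e_ie_j(\zeta_j-\zeta_i)^2 .
\]
Since $\sG_{\zeta^2e}$ vanishes outside $B_{Cr}$, \eqref{eq:erreq} and
Proposition~\ref{prop:first} give
\[
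c\norm{\zeta e}_{H_\cT}^2\le ChKr^{d/2}\norm{\zeta^2e}_{H_\cT}+CM^2r^{d-2}.
\]
Moreover $\norm{\zeta^2e}_{H_\cT}\le\norm{\zeta e}_{H_\cT}+CMr^{d/2-1}$.
Young's inequality now gives \eqref{eq:cacc}.

\emph{Step 2: The square of the error is almost a subsolution.} We have
$a_{ij}=a(x_i)+O(h_{ij})$ and
$\tilde U(x_j)-\tilde U(x_i)=h_{ij}\nabla\tilde U(x_i)\cdot\nu_{ij}+O(Kh_{ij}^2)$.
Together with the scheme and $\sum_{j:\,j\sim i}m_{ij}\nu_{ij}=0$, this gives
\[
\Big|\sum_{j:\,j\sim i}a_{ij}\frac{m_{ij}}{h_{ij}}(e_j-e_i)\Big|\le CK(m_i+\mu_i).
\]
Put $\Gamma_i=\sum_{j:\,j\sim i}\frac{m_{ij}}{h_{ij}}(e_j-e_i)^2$. Replacing
$a_{ij}$ by $a(x_i)$ changes the sum by at most
$C\sum_jm_{ij}|e_j-e_i|\le C(\mu_i\Gamma_i)^{1/2}$. Therefore
\begin{align*}
(\Delta_\cT e^2)_i=2e_i(\Delta_\cT e)_i+\Gamma_i
&\ge-CMK(m_i+\mu_i)-CM(\mu_i\Gamma_i)^{1/2}+\Gamma_i\\
&\ge-C_1(MK+M^2)(m_i+\mu_i).
\end{align*}
So $W=e^2/M^2$ satisfies the inequality of Lemma~\ref{lem:growth} with
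$\theta=C_1(K/M+1)$.

\emph{Step 3: Duality.} Let $\Lambda\ge1$ be a constant to be fixed below; the
constants $C$ and $C_2$ in this step do not depend on it. We decrease $h_0$ so
that $C_1\Lambda^2h^2\le1/112$ and $\rho:=11\Lambda h\le\diam\Omega$. If
$\theta\Lambda^2h^2>1/56$, then $M\le112\,C_1\Lambda^2h^2K$ and we are done.

Otherwise Lemma~\ref{lem:growth} with $r=\Lambda h$ provides a set
$A\subset\Omega\cap B_\rho$ with $|A|\ge c\rho^d$ on which $|e|\ge M/2$. Let
$z\in\cH$ solve $Lz=|A|^{-1}\mathbf 1_A\operatorname{sign}e$.
Lemma~\ref{lem:green} applies to a fixed multiple of $z$. Put $r_n=2^n\rho$,
$A_1=B_{r_1}$ and $A_n=B_{r_n}\setminus B_{r_{n-1}}$ for $n\ge2$. At most
$C|\log h|$ of these sets meet $\Omega^h$. Since $\rho\ge8h$,
Lemma~\ref{lem:green} and \eqref{eq:cacc} give
\[
\norm{\sN_z}_{L^2(A_n)}\le Cr_n^{-d/2},\qquad
\norm{\sG_e}_{L^2(A_n)}\le Cr_n^{d/2}\Big(\frac M{r_n}+hK\Big).
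\]
Summing over $n$ we obtain
\[
\int\sN_z\le C|\log h|,\qquad
\int\sN_z\sG_e\le C\Big(\frac M\rho+hK|\log h|\Big).
\]
Now \eqref{eq:dual} and Proposition~\ref{prop:first} yield
\[
\frac M2\le\int_\Omega e\,Lz\le\frac{C_2}\Lambda M+Ch^2K|\log h|
+|\fE(U;\cR\tilde z)| .
\]
We fix $\Lambda=\max\{1,4C_2\}$ and absorb the first term. The last term is at
most $ChK$ by \eqref{eq:second2}, and at most
$C(h^2+\delta_\cT)|\log h|(K+\norm f_{W^{1,\infty}})$ by \eqref{eq:second}.
\end{proof}

\begin{rem}[Nodes on the boundary]
In the vertex-centered Voronoi scheme some generators lie on $\partial\Omega$,
and one imposes $u_i^\cT=0$ there. Keep the cells and move all nodes to
$x_i+t(x^*-x_i)$, with a fixed $x^*\in\Omega$. For $0<t<1$ this mesh is
admissible. As $t\to0$, the numbers $h$, $\delta_\cT$ and $a_{ij}$ converge.
Each boundary generator has a boundary interface with
$m_{ij}/h_{ij}\to\infty$, which enforces $u_i^\cT=0$ in the limit. So the
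discrete solutions converge to the vertex-centered one, and the nodal estimates
of Theorems~\ref{thm:L2} and~\ref{thm:max} hold for it with
$\delta_\cT\le h^2/2$.
\end{rem}

\subsection{Characterization of the order}

The power function also bounds the error from below.

\begin{thm}\label{thm:iff}
Let $\kappa$ and $V$ be smooth. Let $\cT_n$ be admissible meshes with sizes
$h_n\to0$ and power functions $\psi_n$, and let $\varphi_n\ge h_n^2$. The
following are equivalent.
\begin{enumerate}
\item[(a)] For every solution $u\in C_c^\infty(\Omega)$ we have
$\norm{u^{\cT_n}-\cR u}_{L^2}=O(\varphi_n)$.
\item[(b)] For every open convex $\Omega'\Subset\Omega$ we have
$\inf_{t\in\R}\norm{\psi_n-t}_{L^2(\Omega')}=O(\varphi_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
We drop the index $n$ and let constants depend on $U\in C_c^\infty(\Omega)$.
For small $h$ the function $U$ is compatible. By \eqref{eq:r}, the error
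$e'=U^\cT-\cR U$ satisfies $a_\cT(e',v)=\sum_{i\sim j}r_{ij}(U)(v_j-v_i)$. Thus
$\norm{e'}_{H_\cT}\le Ch$ by \eqref{eq:rbound}. For $z\in\cH$ we have
$\int_\Omega e'Lz=\fE(z;e')+a_\cT(e',\cR\tilde z)$.
Proposition~\ref{prop:first}, Lemma~\ref{lem:key} and
$\norm{\nabla(z-\tilde z)}_{L^2}\le Ch\norm z_{H^2}$ therefore give
\begin{equation}\label{eq:expand}
\int_\Omega e'\,Lz=\int_\Omega\nabla z\cdot(p\cdot\nabla)(a\nabla U)
+O\big(h^2\norm z_{H^2}\big).
\end{equation}

Assume (b), and choose $\Omega'$ containing the support of $U$. Take $Lz=e'$,
write $p=\nabla(\psi-t)$ and integrate by parts. The right side of
\eqref{eq:expand} is then $O(\varphi\norm z_{H^2})$, and (a) follows from
\eqref{eq:H2}.

Assume (a), and let $\Omega'\Subset\Omega''\Subset\Omega$. Call a sequence of
distributions \emph{small} if it is $O(\varphi)$ in $H^{-2}(\Omega'')$.
Multiplication by a smooth function preserves this property. By
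\eqref{eq:expand},
\[
\diver\big((p\cdot\nabla)(a\nabla U)\big)=a\,p\cdot\nabla\Delta U
+\sum_{k,l}\partial_k(ap^l)\,\partial_k\partial_lU
+(p\cdot\nabla a)\Delta U+\nabla(p\cdot\nabla a)\cdot\nabla U
\]
is small, where $p^l$ are the components of $p$. This holds for every
$U\in C_c^\infty(\Omega)$, hence for every polynomial $U$. Inserting the
monomials of degree $1$, $2$ and $3$ in turn, we see that the coefficient of
each partial derivative of $U$ is small. The coefficient of $\partial_l^3U$ is
$ap^l$, so $p$ is small. The coefficient of $\partial_l^2U$ is
$\partial_l(ap^l)+p\cdot\nabla a$, so $\diver p$ is small. Moreover $p$ is
curl free.

Let $\chi\in C_c^\infty(\Omega'')$ equal $1$ on $\Omega'$. Then $\chi p$, its
divergence and its curl are $O(\varphi)$ in $H^{-2}(\R^d)$. By the Fourier
transform, $\chi p=O(\varphi)$ in $H^{-1}(\R^d)$. Ne\v cas' inequality
$\inf_t\norm{\psi-t}_{L^2(\Omega')}\le C\norm{\nabla\psi}_{H^{-1}(\Omega')}$,
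valid on bounded Lipschitz domains \cite{Ne}, now gives (b).
\end{proof}

\section{Examples and sharpness}\label{sec:ex}

In all examples $d=2$, $V=0$, and points are written $x=(s,t)$. The mesh size
is comparable to a parameter $\eps\to0$. For $U\in C_c^\infty(\Omega)$ we write
$e'=U^\cT-\cR U$.

\begin{example}[Every order between one and two occurs]
Divide the unit square into squares of side $\eps$. Place the nodes at the
centers, shifted by $(\frac14\eps^\gamma,0)$ with $1\le\gamma<2$. Then
$\psi=-\frac14\eps^\gamma s+O(\eps^2)$. By Theorems~\ref{thm:L2}
and~\ref{thm:iff}, the order in $L^2$ is exactly $\gamma$.
\end{example}

A logarithm is known to be necessary for linear finite elements \cite{Ha,Ko}.
The same is true here, for a fixed smooth solution.

\begin{example}[The logarithm is necessary]\label{ex:log}
Let $\Omega=(-1,1)^2$, $\kappa=1$ and $1/(2\eps)\in\mathbb N$. Divide $(0,1)^2$
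into squares of side $\eps$ and the rest of $\Omega$ into squares of side
$2\eps$. Take the Voronoi mesh of the centers of these squares. Let
$U\in C_c^\infty(\Omega)$ equal $st$ on $B(0,\frac34)$. We claim that
\[
\max_i|e_i'|\ge c\,\eps^2|\log\eps|\qquad\text{for small }\eps .
\]

Let $z=\frac12\chi\log(|x|^2+\eps^2)$, where $\chi\in C_c^\infty(B(0,\frac12))$
is radial and equal to $1$ near $0$. Applying \eqref{eq:r} to $U$ and to $z$
gives
\begin{equation}\label{eq:logid}
\sum_{i\sim j}r_{ij}(U)\big(z(x_j)-z(x_i)\big)
=-\int_\Omega e'\Delta z-\sum_{i\sim j}r_{ij}(z)(e_j'-e_i').
\end{equation}
Call an interface \emph{centered} if its midpoint $\bar x_{ij}$ equals
$x_{ij}$. Then $|r_{ij}(z)|\le C\eps^3(|x_{ij}|+\eps)^{-3}$. All other
interfaces lie within $C\eps$ of the two positive half-axes and satisfy
$|r_{ij}(z)|\le C\eps^2(|x_{ij}|+\eps)^{-2}$. Hence $\sum|r_{ij}(z)|\le C$.
Since also $\norm{\Delta z}_{L^1}\le C$, the right side of \eqref{eq:logid} is
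at most $C\max|e_i'|$ in modulus.

On the left side, $r_{ij}(U)=m_{ij}\nu_{ij}\cdot D^2U(\bar x_{ij}-x_{ij})$
vanishes for centered interfaces. Along the positive $s$-axis the mesh has
period $2\eps$. In units of $\eps$ and after a horizontal shift, the adjacent
nodes of one period are $(0,-1)$ and $(\pm\frac12,\frac12)$. A period contains
five interfaces that are not centered:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{end points}&x_j-x_i&r_{ij}(U)\\\hline
(0,-\frac16),\ (\pm1,-\frac12)&(\pm\frac12,\frac32)&\pm\frac29\\
(0,-\frac16),\ (0,1)&(1,0)&-\frac7{72}\\
(1,-\frac12),\ (1,1)&(1,0)&-\frac38\\
(1,-2),\ (1,-\frac12)&(2,0)&-\frac38
\end{array}
\]
So the sum of $r_{ij}(U)(x_j-x_i)$ over a period is $(-\eps^3,0)$. The period
at position $s$ thus contributes
$-\eps^3\partial_sz(s,0)+O(\eps^4(s+\eps)^{-2})$, and the half-axis contributes
\[
-\frac{\eps^2}2\int_0^1\partial_sz(s,0)\,ds+O(\eps^2)
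=\frac{\eps^2}2\log\eps+O(\eps^2).
\]
By symmetry the positive $t$-axis contributes the same. The boundedly many
interfaces near the origin contribute $O(\eps^2)$. Hence the left side of
\eqref{eq:logid} is $\eps^2\log\eps+O(\eps^2)$, which proves the claim.
\end{example}

\begin{example}[The energy norm, and cell averages of $\kappa$]\label{ex:avg}
Take the Voronoi mesh of $\Omega=(0,1)^2$ generated by the points in $\Omega$
of $\eps P$, where
\[
P=\big((\Z+\tfrac12)\times(4\Z+\{0,1\})\big)\cup\big(2\Z\times(4\Z+2)\big).
\]
In units of $\eps$, the rows at the heights $0,1,2,4$ are separated by the lines
\[
t=\tfrac12,\qquad t=\tfrac32+\tfrac12\big(|s|-\tfrac14\big),\qquad
t=3-\tfrac14\big(|s|-\tfrac14\big)\qquad(|s|\le1).
\]
Let $b_i$ be the height of the centroid of $\Omega_i$ above $x_i$, and let
$A_i=\frac12\sum_{j:\,j\sim i}m_{ij}h_{ij}\,\nu_{ij}\otimes\nu_{ij}$. Away from
the boundary one computes, in the same units,
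\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{row}&\text{cell width}&m_i&A_i^{tt}&b_i\\\hline
0&1&25/16&3/2&-679/2400\\
1&1&9/8&1&31/432\\
2&2&21/8&3&185/672
\end{array}
\]

First let $\kappa=1$, and let $U\in C_c^\infty(\Omega)$ equal $t^2/2$ on a
disc. There $(\Delta_\cT e')_i=m_i-A_i^{tt}$, which is $\eps^2/8$ for the cells
in row $1$. There are at least $c\eps^{-2}$ such cells, so
$\norm{e'}_{H_\cT}\ge c\eps$. Hence the order one in the energy norm is
optimal on Voronoi meshes.

Now let $\kappa=1+t$ near $\overline\Omega$, and let $\kappa_{ij}$ be as in
\cite[(2.5)]{HKS}. On interior Voronoi interfaces this is the harmonic mean of
the two cell averages, so
$\kappa_{ij}=\kappa(x_{ij})+\frac12(b_i+b_j)+O(\eps^2)$. Let $a_\cT'$ be the
form with these weights, let $e'$ be the error of the resulting scheme, and let
$a_\cT$ and $r_{ij}$ refer to the weights $\kappa(x_{ij})$. Then
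\[
a_\cT'(e',v)=\sum_{i\sim j}r_{ij}(U)(v_j-v_i)-(a_\cT'-a_\cT)(\cR U,v),
\]
and so $\norm{e'}_{H_\cT}\le C\eps$. For $z\in C_c^\infty(\Omega)$,
\eqref{eq:r} and \eqref{eq:rbound} give
$\int_\Omega e'Lz=a_\cT'(e',\cR z)+O(\eps^2)$. For $v=\cR z$ the sum above is
$O(\eps^2)$ by Lemmas~\ref{lem:key} and~\ref{lem:psi}. Hence
\[
\int_\Omega e'Lz=-\sum_ib_i\nabla U(x_i)\cdot A_i\nabla z(x_i)+O(\eps^2)
=-\eps\int_\Omega\nabla U\cdot\Theta\nabla z+O(\eps^2),
\]
where the symmetric matrix $\Theta$ is the sum of the $b_iA_i$ per unit area of
the mesh of $P$. The table gives
\[
4\,\Theta^{tt}=-\tfrac32\cdot\tfrac{679}{2400}+\tfrac{31}{432}
+\tfrac32\cdot\tfrac{185}{672}=\tfrac{31}{432}-\tfrac2{175}\ne0 .
\]
For suitable $U$ and $z$ the last integral is therefore non-zero, and
$\norm{e'}_{L^2}\ge c\eps$.
\end{example}

\appendix
\section{Auxiliary estimates}

Let $(\xi_k)$ enumerate the lattice $(h/d)\Z^d$. Let
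$\eta_k\in C_c^\infty(B(\xi_k,h))$ be a partition of unity on $\R^d$ with
$|D^n\eta_k|\le Ch^{-n}$ for $n\le2$. By convexity, $\Omega\cap B(y,r)$
contains a ball of radius $cr$ whenever $y\in\overline\Omega$ and
$r\le\diam\Omega$. The same holds within each facet of $\Omega$.

\subsection{Proof of Lemma~\ref{lem:smooth}}

The construction follows Cl\'ement \cite{Cl}, with balls in place of cells. Put
$\ell_k=0$ if $\dist(\xi_k,\Omega)>4h$. Otherwise the set
$\omega_k=\Omega\cap B(\xi_k,5h)$ is convex and contains a ball of radius $ch$.
So the scaled Bramble--Hilbert, trace and Sobolev inequalities hold on
$\omega_k$ with uniform constants. With
$\beta_k=h^{-d/2}\norm{D^2z}_{L^2(\omega_k)}$, the $L^2(\omega_k)$-projection
$\ell_k$ of $z$ onto the affine functions satisfies
\begin{equation}\label{eq:BH}
\sum_{n=0}^2h^n\norm{D^n(z-\ell_k)}_{L^2(\omega_k)}\le Ch^{2+d/2}\beta_k .
\end{equation}

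Let $F$ be a facet of $\Omega$ that meets $B(\xi_k,4h)$. Then
$F\cap\partial\omega_k$ contains a $(d-1)$-dimensional ball of radius $ch$, on
which $z=0$. By the trace inequality, $|\ell_k|\le Ch^2\beta_k$ on this ball,
and the gradient of $\ell_k$ along $F$ is at most $Ch\beta_k$.

If there is exactly one such facet, replace $\ell_k$ by
$\ell_k-\ell_k\circ P_F$, where $P_F$ is the orthogonal projection onto its
hyperplane. If there are several, they are not parallel when $h_0$ is small.
Then $|\nabla\ell_k|\le Ch\beta_k$, and we replace $\ell_k$ by $0$. In both
cases $\ell_k$ changes by at most $Ch^2\beta_k$ on $B(\xi_k,5h)$, so
\eqref{eq:BH} persists.

The function $\tilde z=\sum_k\eta_k\ell_k$ is compatible by construction. Fix
$x\in\Omega^h$. Only indices with $|\xi_k-x|<3h$ contribute on $B(x,2h)$, and
for these
\[
\Omega\cap B(x,2h)\subset\omega_k\subset B(x,8h).
\]
The set on the left contains a ball of radius $ch$. So for two such indices $k$
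and $l$, \eqref{eq:BH} gives
$|\ell_k-\ell_l|+h|\nabla(\ell_k-\ell_l)|\le Ch^2\sN_z(x)$ on $B(x,2h)$, as
well as $|\nabla\ell_l|\le C\sN_z(x)$. The first two estimates of the lemma now
follow from
\[
\tilde z=\ell_l+\sum_k\eta_k(\ell_k-\ell_l),\qquad
z-\tilde z=\sum_k\eta_k(z-\ell_k).
\]
Estimate \eqref{eq:point} follows from \eqref{eq:BH} and the Sobolev inequality
\[
\sup_{\omega_k}|z-\ell_k|\le C_q\big(h^{-d/2}\norm{z-\ell_k}_{L^2(\omega_k)}
+h^{2-d/q}\norm{D^2z}_{L^q(\omega_k)}\big).
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:poinc}}

We localize the translation estimate of \cite{EGH}. Let $B=B(x,4h)$. For almost
all $y,y+\zeta\in B$, the segment from $y$ to $y+\zeta$ crosses a chain of
interfaces transversally. Along this chain the numbers
$h_{ij}|\nu_{ij}\cdot\zeta|$ are the increments of $x_k\cdot\zeta$ between
consecutive nodes. Their sum telescopes and is at most
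$(|\zeta|+2h)|\zeta|\le Ch^2$. By the Cauchy--Schwarz inequality,
\[
|v(y+\zeta)-v(y)|^2\le Ch^2\sum_{\sigma_{ij}\text{ crossed}}
\frac{(v_j-v_i)^2}{h_{ij}|\nu_{ij}\cdot\zeta|}.
\]
For fixed $\zeta$, the points $y$ whose segment crosses $\sigma_{ij}$ form a
set of volume at most $m_{ij}|\nu_{ij}\cdot\zeta|$. Integration in $y$ and
$\zeta$ gives
\begin{equation}\label{eq:double}
\int_B\int_B|v(y)-v(y')|^2\,dy\,dy'\le Ch^{2d+2}\,\sG_v(x)^2 .
\end{equation}

Let $c_k$ be the mean of $v$ on $B(\xi_k,h)$ if this ball lies in $\Omega$, and
$c_k=0$ otherwise. In the second case $B(\xi_k,2h)\setminus\Omega$ contains a
half ball of radius $h$. So $c_k$ is always the mean of $v$ on a subset of
$B(\xi_k,2h)$ of volume at least $ch^d$. If $B(\xi_k,h)$ meets $B(x,h)$, then
\eqref{eq:double} gives $\norm{v-c_k}_{L^2(B)}\le Ch^{1+d/2}\sG_v(x)$. The
function $\hat v=\sum_kc_k\eta_k$ has the required properties, because
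$v-\hat v=\sum_k\eta_k(v-c_k)$ and $\nabla\hat v=\sum_k(c_k-v)\nabla\eta_k$.
\qed

\subsection{Proof of Lemma~\ref{lem:green}}

The $H^2$ bound is \eqref{eq:H2}, and $\norm g_{L^1}\le C$. For a vector field
$\phi$ let $w\in H_0^1(\Omega)$ solve $Lw=-\diver\phi$. Then
$\int\phi\cdot\nabla z=\int gw$, and $\norm w_{L^\infty}\le C\norm\phi_{L^\infty}$
by \cite[Theorem 8.16]{GT}. Hence $\norm{\nabla z}_{L^1}\le C$.

For a ball $B$ of radius $r$ and $w\in H_0^1(\Omega)$, let $w_B$ be the mean of
$w$ on $B$ if $B\subset\Omega$, and $w_B=0$ otherwise. As in the previous
proof, convexity and Poincar\'e's inequality give
\begin{equation}\label{eq:PI}
\norm{w-w_B}_{L^2(\Omega\cap B)}\le Cr\norm{\nabla w}_{L^2(\Omega\cap2B)} .
\end{equation}

Write $B_r=B(x_0,r)$. In view of the global $H^2$ bound, it suffices to prove
the last estimate on $\Omega\setminus B_{4r}$ for $\rho\le r\le\diam\Omega$.
Let $g_r$ be constant on $\Omega\cap B_r$ and zero elsewhere, with
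$\int g_r=\int g$. Then $\norm{L^{-1}g_r}_{H^2}\le Cr^{-d/2}$, and it remains
to treat $z'=L^{-1}(g-g_r)$.

If $\phi$ vanishes on $B_{2r}$, then $Lw=0$ in $\Omega\cap B_{2r}$. The local
boundedness estimates in the interior and at the boundary
\cite[Theorems 8.17 and 8.25]{GT}, together with \eqref{eq:PI}, give
\[
\sup_{\Omega\cap B_r}|w-w_{B_{2r}}|\le
Cr^{-d/2}\norm{w-w_{B_{2r}}}_{L^2(\Omega\cap B_{2r})}
\le Cr^{1-d/2}\norm\phi_{L^2}.
\]
Since $\int\phi\cdot\nabla z'=\int(g-g_r)(w-w_{B_{2r}})$, we conclude that
$\norm{\nabla z'}_{L^2(\Omega\setminus B_{2r})}\le Cr^{1-d/2}$.

Finally let $B=B(y,r)$ with $|y-x_0|\ge4r$, and let $\zeta\in C_c^\infty(B)$ be
a standard cut-off function equal to $1$ on $\frac12B$. We have $Lz'=0$ in
$\Omega\cap B$. Applying \eqref{eq:H2} to $\zeta(z'-z'_B)\in\cH$ and using
\eqref{eq:PI}, we find
\[
\norm{D^2z'}_{L^2(\Omega\cap\frac12B)}\le
Cr^{-1}\norm{\nabla z'}_{L^2(\Omega\cap2B)} .
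\]
We cover $\Omega\setminus B_{4r}$ by such balls $\frac12B$, with bounded
overlap of the balls $2B$, and sum the squares. \qed

\end{document}
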